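\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Model-independent limits on the survival of bipartite and genuine multipartite quantumness in neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much quantumness an oscillating neutrino must retain when the decoherence mechanism is unknown. For any number of flavors and any evolution that conserves the mass populations, we obtain the exact minima of the entanglement of formation (EOF), quantum discord (QD), and local quantum uncertainty (LQU) at a given survival probability. Once flavor conversion has occurred, these minima are positive if and only if one mass eigenstate makes up more than half of the produced flavor. We also express the geometric measure of genuine multipartite entanglement of every mixed $N$-flavor state through a Wootters-type eigenvalue formula with $N-1$ real variational parameters. For three flavors, we prove that a survival probability $P_{ee}\le1/3$ certifies genuine tripartite entanglement for every CP phase and all mixing angles in their $3\sigma$ ranges. At the best-fit angles $P_{ee}\le0.467$ suffices, and an explicit biseparable state shows that $P_{ee}\le0.472$ does not. Muon and tau neutrinos behave differently: contrary to a recent claim, they lose all genuine tripartite entanglement at finite damping.
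\end{abstract}

\maketitle

\section{Introduction}

Neutrinos change flavor in flight because the weak interaction produces them in superpositions of states of different mass~\cite{Pontecorvo,Maki,Giunti}. The Pontecorvo--Maki--Nakagawa--Sakata (PMNS) matrix fixes these superpositions. Its three angles are now well measured, while its CP phase remains uncertain~\cite{NuFit}.

Quantum information theory offers several ways to quantify the non-classical content of such states. Bipartite correlations are described by the entanglement of formation (EOF)~\cite{Wootters}, quantum discord (QD)~\cite{Ollivier,Henderson}, and local quantum uncertainty (LQU)~\cite{Girolami}. With three or more parties there is a stronger notion. A state is \emph{genuinely} multipartite entangled if it is not biseparable, that is, not a mixture of pure states each of which factorizes across some cut. The generalized geometric measure quantifies this property~\cite{WeiGoldbart,Sen}, but on mixed states it has been evaluated mainly with the help of symmetry~\cite{Das}.

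These tools apply to neutrinos when each flavor mode is treated as a qubit~\cite{Blasone2009}. For coherent propagation, both bipartite and tripartite quantifiers are functions of the oscillation probabilities~\cite{Banerjee2015,Alok,Jha,Li}. This fails for mixed states, since a classical mixture of flavors can reproduce any set of probabilities. Studies of decoherence therefore adopt a model, usually Gaussian wave packets~\cite{Blasone2015,Bittencourt} or a Lindblad equation with rates bounded by data~\cite{DeRomeri}.

Our starting point is the work of Loulijat \textit{et al.}~\cite{Loulijat}, who followed EOF, QD, and LQU through a one-parameter dephasing channel in the two-flavor regimes of KamLAND, MINOS, and Daya Bay. The same group later turned to parameter estimation~\cite{Loulijat2}. Rai \textit{et al.}~\cite{Rai} gave two-flavor closed forms for damping in the mass basis and noted that some flavor coherence remains at complete damping.

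Two recent three-flavor studies are closest to ours. Banerjee \textit{et al.}~\cite{Banerjee2026} inferred from a residual negativity that genuine tripartite entanglement outlasts wave-packet separation for every initial flavor. Rawat \textit{et al.}~\cite{Rawat} studied solar neutrinos and related the concurrence to the survival probability and the purity. They characterized genuine tripartite entanglement analytically for $\theta_{13}=0$ and computed it by numerical conic programming otherwise. In both studies the conclusions rest on a specified propagation model or on knowledge of the purity.

Here we remove the dependence on the model, and assume only that the mass populations are conserved. There are three main results.
(i) We find the least correlated state compatible with a given survival probability, for any number of flavors. It yields the exact minima of EOF, QD, and LQU, Eq.~\eqref{eq:floors}.
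(ii) We derive a formula for the genuine multipartite entanglement of an arbitrary mixed flavor state, Eq.~\eqref{eq:G}, which requires no symmetry.
(iii) We show that at the physical value of $\theta_{13}$ the single number $P_{ee}$ certifies genuine tripartite entanglement, Eq.~\eqref{eq:cert}, with an almost optimal threshold that lies within the reach of JUNO.
We also correct the discord formula of Ref.~\cite{Loulijat} and the conclusion of Ref.~\cite{Banerjee2026} for $\nu_\mu$ and $\nu_\tau$. The general ideas of minimizing entanglement at fixed data~\cite{Audenaert,Guhne} and of using energy as a witness~\cite{Dowling} are established in quantum information.

\section{Neutrino oscillation analysis via multimode mapping}

Consider $N\ge2$ flavors mixed by a unitary matrix $U$. A neutrino is produced in the state
\begin{equation}
\ket{\nu_\alpha}=\sum_{i=1}^N U^*_{\alpha i}\ket{\nu_i},\qquad w_i\equiv|U_{\alpha i}|^2 .
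\end{equation}
For three flavors, with $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$,
\begin{widetext}
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix}.
\label{eq:pmns}
\end{equation}
\end{widetext}
Antineutrinos correspond to $\delta\to-\delta$, which changes none of our bounds. As in Ref.~\cite{Blasone2009}, $\ket{\nu_\beta}$ is identified with the $N$-qubit state in which only mode $\beta$ is occupied, for example $\ket{\nu_e}=\ket{100}$. Every $N\times N$ flavor density matrix is then an $N$-qubit state with one excitation.

The most general dephasing in the mass basis leads to
\begin{equation}
\rho=\sum_{i,j}\Lambda_{ij}\,U^*_{\alpha i}U_{\alpha j}\ket{\nu_i}\bra{\nu_j},
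\label{eq:state}
\end{equation}
where $\Lambda$ is positive semidefinite and $\Lambda_{ii}=1$. Lindblad damping gives $\Lambda_{ij}=\exp(-i\Delta m^2_{ij}L/2E-\Gamma_{ij}L)$. Wave-packet separation, non-Markovian phase noise, and averages over energy or baseline give other matrices $\Lambda$. We call the states~\eqref{eq:state} \emph{admissible}. They are exactly the density matrices with
\begin{equation}
\bra{\nu_i}\rho\ket{\nu_i}=w_i\qquad\text{for all }i,
\label{eq:pop}
\end{equation}
because $\Lambda$ can be read off from such a matrix by dividing out the nonzero factors $U^*_{\alpha i}U_{\alpha j}$. We write
\begin{equation}
P\equiv P_{\alpha\alpha}=\bra{\nu_\alpha}\rho\ket{\nu_\alpha},\qquad D=1-P
\end{equation}
for the survival and disappearance probabilities.

The channel of Ref.~\cite{Loulijat} damps the \emph{flavor} coherence at fixed $P$. It is physically distinct from Eq.~\eqref{eq:state}, and the experimental limits on $\Gamma_{ij}$ do not apply to it~\cite{Rai}. Section~\ref{sec:resources} holds for every flavor density matrix and so covers both cases. Section~\ref{sec:survival} concerns admissible states.

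Table~\ref{tab:par} lists the parameters we use. The numbers derived from them below are direct evaluations of closed formulas, and no simulation or fit is involved.

\begin{table}[b]
\caption{NuFIT~6.0 mixing parameters~\cite{NuFit}. The best fit is for normal ordering with Super-Kamiokande atmospheric data. Each range contains the $3\sigma$ intervals of all four fit variants. The phase $\delta$ is left free.}
\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{lcc}
Parameter&Best fit&Range\\ \hline
$s_{12}^2$&0.308&0.275--0.345\\
$s_{23}^2$&0.470&0.430--0.597\\
$s_{13}^2$&0.02215&0.0202--0.0241
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Quantum information resources of a mixed flavor state}
\label{sec:resources}

We first treat the cut between the mode $\alpha$, called $A$, and the remaining modes, called $B$. In the flavor basis,
\begin{equation}
\rho=\begin{pmatrix}P&v^\dagger\\ v&D\,\omega\end{pmatrix},
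\label{eq:block}
\end{equation}
where $v_\beta=\rho_{\beta\alpha}$ and $\omega$ is a normalized one-particle state of $B$. The three bipartite calculations are elementary and prepare for Sec.~\ref{sec:survival}. The main result of this section is in Sec.~\ref{sec:gme}.

\subsection{Bipartite entanglement}

The convex roof of a pure-state quantity is its least average over all pure-state decompositions of $\rho$. The concurrence $\mathcal C$ and the EOF are convex roofs. A pure state of the form~\eqref{eq:block} has $\mathcal C=2\sqrt{PD}=2\|v\|$ and $E_F=\mathcal E(\mathcal C)$, where
\begin{equation}
\mathcal E(x)=h\!\left(\frac{1+\sqrt{1-x^2}}{2}\right)
\end{equation}
and $h$ is the binary entropy.

By the triangle inequality, every decomposition of a mixed state has average concurrence at least $2\|v\|$. This value is reached by splitting off the vector $(\sqrt P,v/\sqrt P)$. The remainder is positive and has mode $A$ empty, so it is unentangled. (For $P=0$ there is nothing to split off.) Since $\mathcal E$ is increasing and convex,
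\begin{equation}
\mathcal C=2\|v\|,\qquad E_F\ge\mathcal E(2\|v\|).
\label{eq:eof}
\end{equation}
When $\omega$ has rank one, $B$ is effectively a qubit, and Wootters' theorem~\cite{Wootters} gives $E_F=\mathcal E(2\|v\|)$. For three flavors, $\|v\|$ is also the negativity found in Ref.~\cite{Rawat}.

\subsection{Quantum discord}

With $S$ the von Neumann entropy, the discord is
\begin{equation}
Q=S(\rho_A)-S(\rho)+\min_{\{M_m\}}\sum_m p_mS(\rho_{B|m}).
\end{equation}
The minimum runs over all positive operator-valued measures (POVMs) on $A$, and outcome $m$ occurs with probability $p_m$ and leaves $B$ in the state $\rho_{B|m}$.

The one-particle block of $p_m\rho_{B|m}$ is $\bra0M_m\ket0D\omega$. The entropy of a state is at least the average entropy of the states left by a projective measurement~\cite{Lindblad}. Applying this to the particle number of $B$ gives
\begin{equation}
p_mS(\rho_{B|m})\ge\bra0M_m\ket0\,D\,S(\omega).
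\end{equation}
The sum over $m$ is therefore at least $DS(\omega)$, and measuring the occupation of $A$ attains this value. Hence
\begin{equation}
Q=h(P)+DS(\omega)-S(\rho)=S(\rho_B)-S(\rho).
\label{eq:qd}
\end{equation}

For pure states Eq.~\eqref{eq:qd} gives the standard identity $Q=E_F=h(P)$. It replaces the branch $Q=2|\rho_{23}|^2$ of Ref.~\cite{Loulijat}, which would assign discord $1/2$ to a Bell state. Because $S(\rho_B)-S(\rho)$ is convex in $\rho$, we also have $Q\le E_F$. Discord thus cannot outlive entanglement across this cut.

\subsection{Local quantum uncertainty}

For a qubit $A$, the LQU is $\mathcal U=1-\lambda_{\max}(W)$, where $W_{ij}=\Tr(\sqrt\rho\,\sigma_i\sqrt\rho\,\sigma_j)$ and the Pauli matrices act on $A$~\cite{Girolami}. The operators $\sigma_1$ and $\sigma_2$ change the particle number, so $\sqrt\rho\,\sigma_{1,2}\sqrt\rho=0$. Only $W_{33}\ge0$ remains, and
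\begin{equation}
\mathcal U=4\left[P-(\sqrt\rho\,)_{\alpha\alpha}^2\right].
\end{equation}
For a $2\times2$ density matrix, $\sqrt\rho=(\rho+\sqrt{\det\rho})/(1+2\sqrt{\det\rho})^{1/2}$. This recovers the two-flavor expression~\cite{Loulijat,Rai}
\begin{equation}
\mathcal U=\frac{4|v|^2}{1+2\sqrt{\det\rho}} .
\label{eq:lqu}
\end{equation}

\subsection{Genuine multipartite entanglement}
\label{sec:gme}

The generalized geometric measure of a pure state is one minus its largest squared Schmidt coefficient over all cuts~\cite{Sen}. For a one-particle state, the squared Schmidt coefficients of a cut are the probabilities of finding the particle on either side. The measure is therefore the smallest flavor probability. Its convex roof is
\begin{equation}
G(\rho)=\min\sum_n\min_\beta|\langle\nu_\beta|\varphi^n\rangle|^2,
\label{eq:Gdef}
\end{equation}
where the outer minimum runs over all decompositions $\rho=\sum_n\ket{\varphi^n}\bra{\varphi^n}$ into unnormalized vectors. All such vectors lie in the range of $\rho$ and so contain one particle. One has $0\le G\le1/N$, and $G>0$ exactly when $\rho$ is genuinely $N$-partite entangled.

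The search over decompositions can be eliminated. \emph{Let $T=\operatorname{diag}(t_1,\dots,t_N)$ in the flavor basis, with $t_\beta\ge0$ and $\sum_\beta t_\beta=1$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\sqrt T\rho\sqrt T$. Then every $N$-flavor density matrix satisfies}
\begin{equation}
\sqrt{G(\rho)}=\min_T\,\max\Big\{0,\ \sqrt{\lambda_1}-\sum_{j=2}^N\sqrt{\lambda_j}\Big\}.
\label{eq:G}
\end{equation}
The proof is given in Appendix~\ref{app:G}. For entangled states of full rank, it also constructs an optimal decomposition and an optimal witness from the minimizing $T$. For three flavors only two real parameters remain, and any trial $T$ gives an upper bound.

Two limits serve as checks. For a pure state the only nonzero eigenvalue is $\sum_\beta t_\beta\rho_{\beta\beta}$, and the minimum is the smallest probability. For $N=2$ one minimizes $t_1P+t_2D-2\sqrt{t_1t_2\det\rho}$ and finds the known value $G=(1-\sqrt{1-\mathcal C^2})/2$~\cite{WeiGoldbart}.

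Equation~\eqref{eq:G} also applies outside neutrino physics. By Eq.~\eqref{eq:povm} below, $G(\rho)$ is the least error probability for \emph{excluding}~\cite{Bandyopadhyay} one member of a pure-state ensemble whose prior-weighted Gram matrix is $\rho$. In that setting, and in the theory of multilevel coherence, the zero set for $N=3$ is known~\cite{Caves,Ringbauer}. Johnston \textit{et al.}~\cite{Johnston} connected the two subjects and showed that $\sqrt{\lambda_1}\le\sum_{j\ge2}\sqrt{\lambda_j}$ for the Gram matrix suffices for perfect exclusion and is necessary for circulant sets. Diebra \textit{et al.}~\cite{Diebra} obtained the error for group-generated ensembles, which corresponds to uniform $T$. What is new in Eq.~\eqref{eq:G} is that minimizing over $T$ gives the exact value for \emph{every} ensemble. The reweighting is analogous to that of the weighted square-root measurement in state discrimination~\cite{Belavkin,Mochon}.

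\section{Survival of quantum information resources under arbitrary dephasing}
\label{sec:survival}

We now treat $\Lambda$ as unknown and ask what follows from the mixing matrix and the survival probability alone.

\subsection{EOF, QD, and LQU under arbitrary dephasing}

Let $w=\max_iw_i$. We exclude $w=1$, for which there is no oscillation. Suppose first that $w>1/2$, and set $w=\cos^2\vartheta$ with $0<\vartheta<\pi/4$. Up to a phase, the dominant mass eigenstate is
\begin{equation}
\ket{\nu_{\max}}=\cos\vartheta\ket{\nu_\alpha}+\sin\vartheta\ket\chi,
\end{equation}
where $\ket\chi$ is a normalized superposition of the other flavors. In the basis $\{\ket{\nu_\alpha},\ket\chi\}$, define
\begin{equation}
\rho_\star=\begin{pmatrix}1-D&D\cot2\vartheta\\ D\cot2\vartheta&D\end{pmatrix},
\end{equation}
whose determinant is $\Delta=D(1-D/\sin^22\vartheta)$.

\emph{Every admissible state has $D\le\sin^22\vartheta$ and can be converted into $\rho_\star$ by a channel acting on $B$ alone. For each $D$ in this range, $\rho_\star$ is itself admissible.}

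To prove this, put $\zeta=\bra\chi\rho\ket{\nu_\alpha}$ and $q=\bra\chi\rho\ket\chi\le D$. Equation~\eqref{eq:pop} for $\ket{\nu_{\max}}$ reads
\begin{equation}
\cos^2\vartheta=(1-D)\cos^2\vartheta+q\sin^2\vartheta+\sin2\vartheta\,\operatorname{Re}\zeta,
\label{eq:balance}
\end{equation}
so that $\operatorname{Re}\zeta\ge D\cot2\vartheta$. Complete the vacuum and $\ket\chi$ to an orthonormal basis of $B$ with vectors $\ket{\chi_j}$, and apply the Kraus operators
\begin{equation}
K_0=\ket{\mathrm{vac}}\bra{\mathrm{vac}}+\ket\chi\bra\chi,\qquad K_j=\ket\chi\bra{\chi_j}.
\end{equation}
The output is supported on $\{\ket{\nu_\alpha},\ket\chi\}$, with populations $1-D$ and $D$ and coherence $\zeta$. A phase rotation and phase damping on $B$ then lower $\zeta$ to $D\cot2\vartheta$, which produces $\rho_\star$. Positivity of $\rho_\star$ requires $\Delta\ge0$, that is, $D\le\sin^22\vartheta$.

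Conversely, the reflection $R=2\ket{\nu_{\max}}\bra{\nu_{\max}}-I$ is diagonal in the mass basis, and $R\ket{\nu_\alpha}=\cos2\vartheta\ket{\nu_\alpha}+\sin2\vartheta\ket\chi$. Applying $R$ to the initial state with probability $D/\sin^22\vartheta$ conserves all mass populations and yields $\rho_\star$. This completes the proof.

It follows that $\rho_\star$ minimizes every quantity that cannot increase under channels on $B$. These include all entanglement monotones, as well as QD~\cite{Streltsov} and LQU~\cite{Girolami} on $A$. Using Eqs.~\eqref{eq:eof}, \eqref{eq:qd}, and \eqref{eq:lqu}, the exact minima at fixed $D$ are
\begin{equation}
\begin{aligned}
\mathcal C^{\min}&=2D\cot2\vartheta,\\
E_F^{\min}&=\mathcal E(2D\cot2\vartheta),\\
Q^{\min}&=h(D)-\mathcal E\big(2\sqrt\Delta\big),\\
\mathcal U^{\min}&=\frac{4D^2\cot^22\vartheta}{1+2\sqrt\Delta}.
\end{aligned}
\label{eq:floors}
\end{equation}
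All four are positive for $D>0$. For $Q^{\min}$ this follows from $h(D)=\mathcal E(2\sqrt{D(1-D)})$ and $\Delta<D(1-D)$. The result is stable: if the dominant population has dropped by at most $\epsilon$, Eq.~\eqref{eq:balance} still gives $\mathcal C\ge2(D\cos2\vartheta-\epsilon)/\sin2\vartheta$.

\emph{For $w\le1/2$, all four minima vanish at every $D\in[0,1]$.} In this case the lengths $w_i$ can form a closed polygon, so there are phases with $\sum_iw_ie^{i\phi_i}=0$. The unitary $\sum_ie^{i\phi_i}\ket{\nu_i}\bra{\nu_i}$ then maps $\ket{\nu_\alpha}$ to an orthogonal state. Applying it with probability $D$ gives an admissible state with $v=0$.

For three-flavor electron neutrinos, $w=c_{12}^2c_{13}^2\simeq0.677$ at the best fit, and so
\begin{equation}
\mathcal C_{e|\mu\tau}\ge0.755\,(1-P_{ee}).
\end{equation}
Any reactor deficit therefore implies entanglement, whatever the form or strength of the dephasing.

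Table~\ref{tab:floors} compares this case with the two-flavor benchmarks of Ref.~\cite{Loulijat}. MINOS has the largest correlations in coherent propagation~\cite{Loulijat}, but at the averaged disappearance probability it has the smallest guaranteed ones. Nearly maximal mixing puts $w$ close to $1/2$, where the protection ends.

\begin{table}[t]
\caption{The minima~\eqref{eq:floors} at the oscillation-averaged value $D=1-\sum_iw_i^2$. The first three rows use the two-flavor reductions and mixing angles of Ref.~\cite{Loulijat}. The last row uses the best fit of Table~\ref{tab:par}.}
\label{tab:floors}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$\sin^22\vartheta$&$D$&$\mathcal C^{\min}$&$E_F^{\min}$&$Q^{\min}$&$\mathcal U^{\min}$\\ \hline
KamLAND&0.870&0.435&0.336&0.190&0.084&0.059\\
MINOS&0.950&0.475&0.218&0.094&0.035&0.024\\
Daya Bay&0.084&0.042&0.277&0.139&0.102&0.060\\
$\nu_e$, $N=3$&0.875&0.451&0.341&0.194&0.086&0.060
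\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Tripartite entanglement of electron neutrinos under arbitrary dephasing}

A mixed state can be entangled across every cut and still be biseparable, so Eq.~\eqref{eq:floors} does not settle the tripartite question. Take $N=3$ and $\alpha=e$, with $0<\theta_{12}<\pi/4$, $0<\theta_{23}<\pi/2$, and $0\le\theta_{13}<\pi/2$. Abbreviate
\begin{equation}
s=s_{13},\quad c=c_{13},\quad k=\max\{\tan\theta_{23},\cot\theta_{23}\},
\end{equation}
and define the decreasing function
\begin{equation}
\begin{split}
g(F)={}&(c^2-F)\cot2\theta_{12}-ks|\cos\delta|\,F\\
&-s\sqrt{k^2c^2F+s^2}.
\end{split}
\label{eq:g}
\end{equation}
\emph{Every admissible state satisfies}
\begin{equation}
\sqrt{G(\rho)}\ge\frac{g(\bar F)}{\sqrt{1+k^2\bar F}},\qquad
\bar F=\frac{(\sqrt{P_{ee}}+s^2)^2}{c^2}.
\label{eq:cert}
\end{equation}
\emph{Conversely, if $ks\le\tan\theta_{12}$, then for one of the values $\delta=0,\pi$ there is an admissible biseparable state with}
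\begin{equation}
P_{ee}=P_0\equiv\left(\frac{c^2}{1+ks\tan2\theta_{12}}-s^2\right)^2 .
\label{eq:P0}
\end{equation}
Both statements are proved in Appendix~\ref{app:cert}. There we also show that, for $|\cos\delta|=1$, the right side of Eq.~\eqref{eq:cert} changes sign at $P_{ee}=P_0-O(s_{13}^3)$. Equation~\eqref{eq:P0} is thus the optimal $\delta$-independent threshold up to third-order terms.

At the best-fit angles $P_0\simeq0.4712$. For $P_{ee}=0.467$ and $|\cos\delta|=1$, the three terms of Eq.~\eqref{eq:g} give $g\simeq0.1950-0.0805-0.1137>0$. The optimal threshold therefore lies between $0.467$ and $0.472$. For comparison, $P_0=1$ at $\theta_{13}=0$, in agreement with the criterion of Ref.~\cite{Rawat} for that limit. The small reactor angle lowers the threshold by more than half, so the limit $\theta_{13}=0$ cannot be used for certification.

The conclusion survives the parameter uncertainties. At fixed $P_{ee}$, and as long as $\bar F<c^2$, the value $g(\bar F)$ decreases when $\theta_{12}$, $k$, $s$, or $|\cos\delta|$ increases. The least favorable point of Table~\ref{tab:par} is therefore $s_{12}^2=0.345$, $s_{23}^2=0.597$, $s^2=0.0241$, and $|\cos\delta|=1$. At this point $P_{ee}=1/3$ gives $\bar F\simeq0.371$ and $g\simeq0.197-0.070-0.116>0$. Hence, throughout the ranges of Table~\ref{tab:par} and for all $\delta$,
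\begin{equation}
P_{ee}\le\tfrac13\quad\Longrightarrow\quad G(\rho)>0 .
\label{eq:third}
\end{equation}

This condition can be tested at JUNO, where $L\simeq52.5$~km~\cite{JUNO}. The standard vacuum probability obeys
\begin{equation}
P_{ee}\le1-c_{13}^4\sin^22\theta_{12}\sin^2\frac{\Delta m_{21}^2L}{4E}.
\end{equation}
With the best-fit angles and $\Delta m^2_{21}=7.49\times10^{-5}~\mathrm{eV}^2$, the right side is below $1/3$ for energies between $2.5$ and $4.4$~MeV. A measurement confirming $P_{ee}\le1/3$ certifies that all three flavor modes are genuinely entangled, although neither $\bar\nu_\mu$ nor $\bar\nu_\tau$ is detected. A value $P_{ee}=0.2$, for example, implies $G>0.03$ at the best fit. Finite energy resolution does not affect the argument, because averages of admissible states are admissible.

\subsection{Tripartite entanglement of muon and tau neutrinos under strong dephasing}

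Let $r_1\ge r_2\ge r_3$ be the square roots of the eigenvalues of a three-flavor state. Heron's identity gives
\begin{equation}
\begin{split}
1-2\Tr\rho^2={}&(r_1+r_2+r_3)(r_1+r_2-r_3)\\
&\times(r_1-r_2+r_3)(r_2+r_3-r_1).
\end{split}
\end{equation}
If $G>0$, then Eq.~\eqref{eq:G} with $T=I/3$ requires $r_1>r_2+r_3$, and hence $\Tr\rho^2>1/2$. This is the purity condition found by Ringbauer \textit{et al.} for three-level coherence~\cite{Ringbauer}. For an admissible state with $\eta=\max_{i\ne j}|\Lambda_{ij}|$,
\begin{equation}
\Tr\rho^2=\sum_{i,j}w_iw_j|\Lambda_{ij}|^2\le\eta^2+(1-\eta^2)\sum_iw_i^2 .
\label{eq:purity}
\end{equation}

In Table~\ref{tab:par} we have $0.524\le s_{12}\le0.588$, $0.809\le c_{12}\le0.852$, $0.634\le s_{23},c_{23}\le0.773$, and $s_{13}\le0.156$. The triangle inequality applied to the last two rows of Eq.~\eqref{eq:pmns} then gives $0.229\le|U_{\alpha i}|\le0.773$ for every $\delta$. Thus $0.052\le w_i\le0.598$. The convex function $\sum_iw_i^2$ is largest at the vertex $(0.598,0.350,0.052)$ of this region, where it is below $0.483$. The right side of Eq.~\eqref{eq:purity} is then less than $1/2$ for $\eta\le0.18$, so that
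\begin{equation}
\alpha\in\{\mu,\tau\},\ \ \eta\le0.18\quad\Longrightarrow\quad G(\rho)=0 .
\label{eq:death}
\end{equation}

In the Lindblad model, genuine tripartite entanglement has therefore disappeared once all $\Gamma_{ij}L\ge1.72$. It also disappears at a finite baseline for separating wave packets. Equation~\eqref{eq:death} rules out the conclusion of Ref.~\cite{Banerjee2026} for initial $\nu_\mu$ and $\nu_\tau$. The residual negativity used there is evaluated directly on the mixed state, and its positivity does not exclude biseparability. For $\nu_e$ the limiting purity is about $0.55$, so the argument does not apply. A small nonzero tripartite value was found numerically for that case in Ref.~\cite{Rawat}.

\section{Concluding Remarks}

Conservation of the mass populations is enough to turn a survival probability into a statement about mixed-state quantumness. For any number of flavors, a single state minimizes EOF, QD, and LQU together, and these minima are protected exactly when $\max_i|U_{\alpha i}|^2>1/2$. This extends the two-flavor, fixed-channel analysis of Ref.~\cite{Loulijat} to optimal bounds that hold for every dephasing model in the mass basis.

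At the multipartite level, Eq.~\eqref{eq:G} gives the geometric measure of every mixed one-particle state, and with it the minimum exclusion error of every finite pure-state ensemble. Electron neutrinos are genuinely tripartite entangled whenever $P_{ee}\le1/3$, however they have dephased. Strongly dephased muon and tau neutrinos never are.

The results have definite limits. Equation~\eqref{eq:G} retains a minimization over $N-1$ numbers, and we have no closed form for the EOF of a general state, only for its minimum. Equation~\eqref{eq:cert} has a nearly optimal threshold at the least favorable CP phase, but we do not claim that it gives the least value of $G$. The mixing angles are inputs, and a fully self-consistent experimental test would fit them with $\Lambda$ left free. Decay, population-changing dissipators, and matter effects are not included in Eq.~\eqref{eq:pop}. Finally, the entanglement is between the flavor modes of one particle, and no Bell test is implied. The exact threshold at a given CP phase and its extension to a varying matter density remain open.

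\appendix

\section{Derivation of the multipartite entanglement formula}
\label{app:G}

Write $\Phi(t)=\sqrt{\lambda_1}-\sum_{j\ge2}\sqrt{\lambda_j}$, and let $\Phi_0$ be its minimum over the probability simplex. We must show that $G=\Phi_0^2$ if $\Phi_0>0$, and that $G=0$ otherwise.

\emph{Reduction to full rank.} Group the vectors in Eq.~\eqref{eq:Gdef} according to the flavor of their smallest amplitude. This gives a splitting $\rho=\sum_\beta\rho^{(\beta)}$ into positive matrices, with cost $\sum_\beta\rho^{(\beta)}_{\beta\beta}$. Conversely, diagonalizing the terms of any such splitting gives a decomposition of no greater cost. The splittings are exactly $\rho^{(\beta)}=\sqrt\rho M_\beta\sqrt\rho$ with $\{M_\beta\}$ a POVM on $\mathbb C^N$. Hence
\begin{equation}
G(\rho)=\min_{\{M_\beta\}}\sum_\beta\bra{\nu_\beta}\sqrt\rho\,M_\beta\sqrt\rho\ket{\nu_\beta}.
\label{eq:povm}
\end{equation}
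Both sides of Eq.~\eqref{eq:G} are thus minima of jointly continuous functions over fixed compact sets, and so are continuous in $\rho$. We may assume that the least eigenvalue $\rho_{\min}$ of $\rho$ is positive.

\emph{The minimizer is interior.} Suppose $t$ has only $l<N$ nonzero entries and $t_\gamma=0$. Replace $T$ by $(1-\varepsilon)T+\varepsilon\Pi_\gamma$, where $\Pi_\gamma=\ket{\nu_\gamma}\bra{\nu_\gamma}$. The $\lambda_j$ are also the eigenvalues of $\sqrt\rho\,T\sqrt\rho$, which is linear in $T$. The $l$ nonzero eigenvalues and their square roots therefore change by $O(\varepsilon)$. On the other hand, $\sqrt T\rho\sqrt T\ge\rho_{\min}T$ shows that $\lambda_{l+1}\ge\varepsilon\rho_{\min}$ for small $\varepsilon$. So $\Phi$ drops by at least $\sqrt{\varepsilon\rho_{\min}}-O(\varepsilon)>0$, and $t$ is not a minimizer. From now on $t$ is a minimizer, with all $t_\beta>0$, and $X=\sqrt T\rho\sqrt T>0$.

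\emph{Upper bound for $\Phi_0>0$.} In this case $\lambda_1$ is simple. With $\ket u$ its normalized eigenvector, define
\begin{equation}
Y=2\sqrt{\lambda_1}\ket u\bra u-\sqrt X .
\end{equation}
Then $Y^2=X$ and $\Tr Y=\Phi_0$, and $Y$ has one positive and $N-1$ negative eigenvalues. The function $\Phi=2\sqrt{\lambda_1}-\Tr\sqrt X$ is differentiable here, with
\begin{equation}
d\Phi=\frac{\bra udX\ket u}{\sqrt{\lambda_1}}-\frac12\Tr(X^{-1/2}dX)=\frac12\Tr(Y^{-1}dX).
\end{equation}
Since $t_\beta\,\partial X/\partial t_\beta=(\Pi_\beta X+X\Pi_\beta)/2$, we obtain $t_\beta\,\partial\Phi/\partial t_\beta=Y_{\beta\beta}/2$. At an interior minimum all the derivatives $\partial\Phi/\partial t_\beta$ are equal. Summing over $\beta$ fixes their common value, and
\begin{equation}
Y_{\beta\beta}=\Phi_0\,t_\beta .
\label{eq:stat}
\end{equation}
The vectors $\ket{\varphi^\beta}=T^{-1/2}Y\ket{\nu_\beta}$ decompose $\rho$, because $T^{-1/2}Y^2T^{-1/2}=\rho$. By Eq.~\eqref{eq:stat}, $\langle\nu_\beta|\varphi^\beta\rangle=\Phi_0\sqrt{t_\beta}$. Therefore $G\le\Phi_0^2$.

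\emph{Lower bound for $\Phi_0>0$.} For any $\ket\varphi$, set $\ket\xi=Y^{-1}\sqrt T\ket\varphi$. The matrix of the Hermitian form $Y$ on the pair $\ket{\nu_\beta},\ket\xi$ is
\begin{equation}
\begin{pmatrix}
\Phi_0t_\beta&\sqrt{t_\beta}\,\langle\nu_\beta|\varphi\rangle\\[2pt]
\sqrt{t_\beta}\,\langle\varphi|\nu_\beta\rangle&\bra\varphi\sqrt T\,Y^{-1}\sqrt T\ket\varphi
\end{pmatrix}.
\end{equation}
It cannot be positive definite, because $Y$ has only one positive eigenvalue. Its first entry is positive, so its determinant is at most zero. Thus, for every $\beta$,
\begin{equation}
|\langle\nu_\beta|\varphi\rangle|^2\ge\bra\varphi\Omega\ket\varphi,\qquad
\Omega=\Phi_0\sqrt T\,Y^{-1}\sqrt T .
\end{equation}
Summing over any decomposition gives $G\ge\Tr(\Omega\rho)=\Phi_0\Tr(Y^{-1}X)=\Phi_0^2$. The operator $\Omega$ is the optimal witness.

\emph{The remaining case.} It is left to show that $G>0$ implies $\Phi_0>0$. If $G>0$, then $\rho$ lies outside the compact convex hull of the pure states that miss at least one flavor. By separation, there is a Hermitian $Z$ with $\Tr(Z\rho)<0$ whose principal submatrices of order $N-1$ are all positive semidefinite. Adding a small multiple of the identity makes them positive definite and keeps $\Tr(Z\rho)<0$. By Cauchy interlacing, $Z$ has $N-1$ positive eigenvalues, and the last one must be negative. Hence $\det Z<0$, and Cramer's rule gives $(Z^{-1})_{\beta\beta}<0$ for all $\beta$.

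The matrix $Z'=T^{-1/2}ZT^{-1/2}$ has the same signature. Write its eigenvalues in increasing order as $-1/\mu_1,1/\mu_2,\dots,1/\mu_N$, with all $\mu_j>0$. From $\Tr Z'^{-1}=\sum_\beta t_\beta(Z^{-1})_{\beta\beta}<0$ we get $\mu_1>\sum_{j\ge2}\mu_j$. The trace of a product of two Hermitian matrices is at least the sum of the products of their oppositely ordered eigenvalues~\cite{Horn}. Together with the Cauchy--Schwarz inequality, this gives
\begin{align}
0>\Tr(Z'X)&\ge-\frac{\lambda_1}{\mu_1}+\sum_{j\ge2}\frac{\lambda_j}{\mu_j}\notag\\
&\ge\frac1{\mu_1}\Big[\Big(\sum_{j\ge2}\sqrt{\lambda_j}\Big)^2-\lambda_1\Big].
\end{align}
Hence $\Phi_0>0$, which completes the proof of Eq.~\eqref{eq:G}.

\section{Derivation of the tripartite bound for electron neutrinos}
\label{app:cert}

For a vector with mass amplitudes $\varphi_i=\langle\nu_i|\varphi\rangle$, define
\begin{equation}
\begin{aligned}
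a&=c_{12}\varphi_1+s_{12}\varphi_2,&z&=e^{-i\delta}\varphi_3,\\
b&=-s_{12}\varphi_1+c_{12}\varphi_2,\quad&y&=e^{i\delta}(cz-sa).
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:pmns}, its flavor amplitudes are
\begin{equation}
\begin{gathered}
\varphi_e=ca+sz,\\
\varphi_\mu=c_{23}b+s_{23}y,\qquad\varphi_\tau=-s_{23}b+c_{23}y .
\end{gathered}
\label{eq:amps}
\end{equation}
For a decomposition $\{\varphi^n\}$ of $\rho$, put $F=\sum_n|a_n|^2$. Using $\varphi_1=c_{12}a-s_{12}b$, the three conditions~\eqref{eq:pop} are equivalent to
\begin{equation}
\begin{gathered}
\sum_n|z_n|^2=s^2,\qquad\sum_n|b_n|^2=c^2-F,\\
-\sum_n\operatorname{Re}(a_n^*b_n)=(c^2-F)\cot2\theta_{12}.
\end{gathered}
\label{eq:constraints}
\end{equation}

\emph{The bound.} Choose an optimal decomposition and let $m_n=\min_\beta|\varphi^n_\beta|$, so that $\sum_nm_n^2=G$. If the smallest amplitude of $\varphi^n$ is the electron one, then $a_n=(\varphi^n_e-sz_n)/c$ gives
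\begin{equation}
|\operatorname{Re}(a_n^*b_n)|\le\frac sc|b_n||z_n|+\frac1c|b_n|m_n .
\label{eq:case1}
\end{equation}
Otherwise we use $b_n=-y_n\tan\theta_{23}+\varphi^n_\mu/c_{23}$ or $b_n=y_n\cot\theta_{23}-\varphi^n_\tau/s_{23}$, according to which amplitude is smallest. Both $1/c_{23}$ and $1/s_{23}$ are at most $\sqrt{1+k^2}$, so
\begin{equation}
\begin{split}
|\operatorname{Re}(a_n^*b_n)|\le{}&ks|\cos\delta||a_n|^2+kc|a_n||z_n|\\
&+\sqrt{1+k^2}\,|a_n|m_n .
\end{split}
\label{eq:case2}
\end{equation}

Now sum Eq.~\eqref{eq:case1} or Eq.~\eqref{eq:case2}, as appropriate, over $n$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:constraints}, the terms containing $z_n$ add up to at most
\begin{equation}
s\Big[k^2c^2F+\frac{s^2}{c^2}(c^2-F)\Big]^{1/2}\le s\sqrt{k^2c^2F+s^2}.
\end{equation}
In the same way, the terms containing $m_n$ add up to at most
\begin{equation}
\sqrt G\,\Big[(1+k^2)F+\frac{c^2-F}{c^2}\Big]^{1/2}\le\sqrt{G(1+k^2F)}.
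\end{equation}
The remaining terms add up to at most $ks|\cos\delta|F$. Comparing with the last line of Eq.~\eqref{eq:constraints}, we obtain
\begin{equation}
g(F)\le\sqrt{G(1+k^2F)} .
\label{eq:gF}
\end{equation}
Finally, the triangle inequality for the sequence $ca_n=\varphi_e^n-sz_n$ gives $c\sqrt F\le\sqrt{P_{ee}}+s^2$, that is, $F\le\bar F$. The left side of Eq.~\eqref{eq:gF} decreases with $F$ and the right side does not. We may therefore replace $F$ by $\bar F$, which proves Eq.~\eqref{eq:cert}.

\emph{The biseparable state.} Put $\kappa=\cot2\theta_{12}$ and $a_0=c\kappa/(\kappa+ks)$, so that $\kappa(c-a_0)=ksa_0$. Consider the state formed from the two vectors
\begin{equation}
\begin{aligned}
(a_1,b_1,z_1)&=\big(a_0,\,-ks(c+a_0),\,-s\big),\\
(a_2,b_2,z_2)&=\big(0,\,\sqrt{c^2-a_0^2-b_1^2},\,0\big).
\end{aligned}
\end{equation}
The radicand is nonnegative when $ks(2\kappa+ks)\le1$, which is the condition $ks\le\tan\theta_{12}$. The first two conditions in Eq.~\eqref{eq:constraints} hold by construction. The third holds because $-a_1b_1=ksa_0(c+a_0)=\kappa(c^2-a_0^2)$. The state is therefore admissible.

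The second vector has $\varphi_e=0$. The first has $y=-e^{i\delta}s(c+a_0)$. By Eq.~\eqref{eq:amps}, it has $\varphi_\tau=0$ if $k=\cot\theta_{23}$ and $\delta=0$, and $\varphi_\mu=0$ if $k=\tan\theta_{23}$ and $\delta=\pi$. In either case the state is biseparable. Its survival probability is $(ca_0-s^2)^2=P_0$, as claimed in Eq.~\eqref{eq:P0}.

\emph{Comparison of the thresholds.} For $|\cos\delta|=1$, dropping the term $s^2$ under the square root in Eq.~\eqref{eq:g} gives
\begin{equation}
g_0(F)=(c+\sqrt F)\big[\kappa(c-\sqrt F)-ks\sqrt F\big].
\end{equation}
This function vanishes at $F=a_0^2$ and has slope at most $-\kappa$. Moreover, $0\le g_0-g\le s^3/(2kc\sqrt F)$. At fixed $\theta_{12}$ and $\theta_{23}$, the zero of $g$ therefore lies within $O(s^3)$ of $a_0^2$, and the threshold of Eq.~\eqref{eq:cert} lies within $O(s^3)$ of $P_0$.

\begin{thebibliography}{99}
\bibitem{Pontecorvo} B. Pontecorvo, Sov. Phys. JETP \textbf{7}, 172 (1958).
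\bibitem{Maki} Z. Maki, M. Nakagawa, and S. Sakata, Prog. Theor. Phys. \textbf{28}, 870 (1962).
\bibitem{Giunti} C. Giunti and C. W. Kim, \textit{Fundamentals of Neutrino Physics and Astrophysics} (Oxford University Press, 2007).
\bibitem{NuFit} I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro, and T. Schwetz, JHEP \textbf{12}, 216 (2024), arXiv:2410.05380.
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Ollivier} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. \textbf{88}, 017901 (2001).
\bibitem{Henderson} L. Henderson and V. Vedral, J. Phys. A \textbf{34}, 6899 (2001).
\bibitem{Girolami} D. Girolami, T. Tufarelli, and G. Adesso, Phys. Rev. Lett. \textbf{110}, 240402 (2013).
\bibitem{WeiGoldbart} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
\bibitem{Sen} A. Sen(De) and U. Sen, Phys. Rev. A \textbf{81}, 012308 (2010).
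\bibitem{Das} T. Das, S. Singha Roy, S. Bagchi, A. Misra, A. Sen(De), and U. Sen, Phys. Rev. A \textbf{94}, 022336 (2016).
\bibitem{Blasone2009} M. Blasone, F. Dell'Anno, S. De Siena, and F. Illuminati, EPL \textbf{85}, 50002 (2009).
\bibitem{Banerjee2015} S. Banerjee, A. K. Alok, R. Srikanth, and B. C. Hiesmayr, Eur. Phys. J. C \textbf{75}, 487 (2015).
\bibitem{Alok} A. K. Alok, S. Banerjee, and S. U. Sankar, Nucl. Phys. B \textbf{909}, 65 (2016).
\bibitem{Jha} A. K. Jha, S. Mukherjee, and B. A. Bambah, Mod. Phys. Lett. A \textbf{36}, 2150056 (2021).
\bibitem{Li} Y.-W. Li, L.-J. Li, X.-K. Song, D. Wang, and L. Ye, Eur. Phys. J. C \textbf{82}, 799 (2022).
\bibitem{Blasone2015} M. Blasone, F. Dell'Anno, S. De Siena, and F. Illuminati, EPL \textbf{112}, 20007 (2015).
\bibitem{Bittencourt} V. A. S. V. Bittencourt, M. Blasone, S. De Siena, and C. Matrella, arXiv:2305.06095.
\bibitem{DeRomeri} V. De Romeri, C. Giunti, T. Stuttard, and C. A. Ternes, JHEP \textbf{09}, 097 (2023).
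\bibitem{Loulijat} J. Loulijat, A. Slaoui, M. Gouighri, and B. Teklu, \textit{Influence of quantum decoherence on the survival of quantumness in neutrino oscillations}, arXiv:2605.24654.
\bibitem{Loulijat2} J. Loulijat, A. Slaoui, M. Gouighri, and B. Teklu, arXiv:2609.36038.
\bibitem{Rai} S. Rai, N. Das, and T. Kapoor, \textit{Response of Hellinger-distance based coherence to weak decoherence in two-flavor neutrino oscillations}, arXiv:2609.27697.
\bibitem{Banerjee2026} S. Banerjee, H. P\"as, and E. Rani, \textit{Tripartite entanglement of oscillating and decohering neutrinos}, arXiv:2606.14454.
\bibitem{Rawat} A. S. Rawat, B. S. Koranga, and V. K. Nautiyal, \textit{Day--night asymmetry and flavour-mode correlations of mass-decohered three-flavour solar neutrinos}, arXiv:2612.05440.
\bibitem{Audenaert} K. M. R. Audenaert and M. B. Plenio, New J. Phys. \textbf{8}, 266 (2006).
\bibitem{Guhne} O. G\"uhne, M. Reimpell, and R. F. Werner, Phys. Rev. Lett. \textbf{98}, 110502 (2007).
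\bibitem{Dowling} M. R. Dowling, A. C. Doherty, and S. D. Bartlett, Phys. Rev. A \textbf{70}, 062113 (2004).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{28}, 245 (1972).
\bibitem{Bandyopadhyay} S. Bandyopadhyay, R. Jain, J. Oppenheim, and C. Perry, Phys. Rev. A \textbf{89}, 022336 (2014).
\bibitem{Caves} C. M. Caves, C. A. Fuchs, and R. Schack, Phys. Rev. A \textbf{66}, 062111 (2002).
\bibitem{Ringbauer} M. Ringbauer \textit{et al.}, Phys. Rev. X \textbf{8}, 041007 (2018).
\bibitem{Johnston} N. Johnston, V. Russo, and J. Sikora, Quantum \textbf{9}, 1622 (2025).
\bibitem{Diebra} A. Diebra, S. Llorens, E. Bagan, G. Sent\'is, and R. Mu\~noz-Tapia, \textit{Quantum state exclusion for group-generated ensembles of pure states}, arXiv:2503.02568.
\bibitem{Belavkin} V. P. Belavkin, Stochastics \textbf{1}, 315 (1975).
\bibitem{Mochon} C. Mochon, Phys. Rev. A \textbf{73}, 032328 (2006).
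\bibitem{Streltsov} A. Streltsov, H. Kampermann, and D. Bru\ss, Phys. Rev. Lett. \textbf{106}, 160401 (2011).
\bibitem{JUNO} A. Abusleme \textit{et al.} (JUNO Collaboration), Chin. Phys. C \textbf{46}, 123001 (2022).
\bibitem{Horn} R. A. Horn and C. R. Johnson, \textit{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec.~4.3.
\end{thebibliography}

\end{document}
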